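\documentclass[12pt]{article}
\usepackage{amsmath}
\title{\bf Weak interaction dominance in the charge-odd\\ inclusive hadron-hadron cross sections at high $p_T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It is proved in the complete Born approximation that the difference of the $\bar pp$ and $pp$ inclusive spectra at fixed $p_T$ and Feynman $x$ has a finite high energy limit, due entirely to $t$-channel $W$ exchange and fixed by the Adler sum rule. The same exchange dominates the $\pi^+-\pi^-$ difference in $pp$ collisions at asymptotic energies. For Regge behaviour of the valence quarks, the weak to strong ratio in these two quantities grows at least as $s^{1/2}$ and $s^{1/4}$. For the full spectrum an energy independent bound on the weak contribution is found, valid for arbitrary parton distributions.
\end{abstract}

In 2009 the CDF Collaboration reported a large excess of charged particles at high transverse momentum $p_T$ in $\bar pp$ collisions \cite{CDF}. Ioffe \cite{Ioffe} attributed it to $W$ and $Z$ bosons in the annihilation channel and argued that the weak contribution increases with energy. This explanation was not confirmed. The excess conflicted with the jet data \cite{CSS} and almost disappeared in the reanalysis \cite{Err}. Arleo, d'Enterria and Yoon \cite{Arleo} found that vector boson production adds at most about 10\% to the charged particle yield. P\'asztor, L\'evai and Tr\'ocs\'anyi \cite{PLT} repeated the calculation of $W$ annihilation into hadrons. They obtained a relative contribution well below one per cent, which falls with energy. In both \cite{Ioffe} and \cite{PLT} the $t$-channel exchange was neglected. For jets all electroweak tree diagrams and the one-loop corrections have been calculated \cite{Baur,DHS,Frederix}. These results are numerical and refer to particular energies and parton distributions.

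Here it is shown that weak interaction does overtake the strong one, by a power of energy, in the part of the cross section which is odd under charge conjugation of one beam or of the detected hadron. The reason is the following. In strong scattering such a difference requires a valence quark with rapidity close to that of the detected hadron, and at high energy these quarks are rare. The $W$ boson carries flavour and has spin 1, so it transfers the charge of a valence quark over any rapidity interval without suppression. The underlying fact is due to Adler \cite{Adler}: the difference of $\bar\nu p$ and $\nu p$ cross sections at fixed momentum transfer tends to a constant. The description of $W$ emission by structure functions is used in \cite{HVW,FMW}, weak charge exchange in two-body hadronic reactions was studied in \cite{DLS}, and the valence origin of the strong charge asymmetry is discussed in \cite{AKK}. The limits (\ref{main}), (\ref{pion}) and the bound (\ref{bound}) are, to my knowledge, new.

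The electroweak Lagrangian is
\begin{equation}
L=g\sum_{q_L,q_R}\bar q\gamma^\mu\Bigl(s_WQ_qA_\mu+\frac{\epsilon_q}{c_W}Z_\mu\Bigr)q
+\frac{g}{\sqrt2}\Bigl(W^+_\mu\sum_{q=u,c}\ \sum_{q'=d,s}U_{qq'}\,\bar q_L\gamma^\mu q'_L+{\rm h.c.}\Bigr).
\end{equation}
Here $\epsilon_q=T_3-Q_qs_W^2$, $s_W^2=1-c_W^2\approx0.231$, $\alpha_W=g^2/4\pi\approx0.034$, and $U$ is the Cabibbo matrix. By the Born approximation I mean all tree $2\to2$ processes among gluons and five massless flavours, of orders $\alpha_s^2$, $\alpha_s\alpha_W$ and $\alpha_W^2$. Production of top quarks, or of a vector boson together with a jet, is not included.

Let $A$ and $B$ be unpolarized nucleons or antinucleons with c.m.\ energy $\sqrt s$. The rapidity $y$ of the detected hadron $h$ is counted along $A$, and hadron masses are neglected. In the subprocess $ij\to kl$ the hadron takes the fraction $z$ of the momentum of $k$. Put
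\[
\xi_\pm=\frac{p_T}{\sqrt s}e^{\pm y},\quad \zeta_\pm=\frac{\xi_\pm}{z},\quad k_T=\frac{p_T}{z},\quad
v=-\frac{\hat t}{\hat s},\quad w=-\frac{\hat u}{\hat s}=1-v .
\]
Then $x_1=\zeta_+/w$, $x_2=\zeta_-/v$ and $\hat s=k_T^2/vw$. In these variables the parton model formula \cite{Owens} reads
\begin{equation}
\sigma^h_{AB}\equiv E\frac{d\sigma}{d^3p}=\frac1{p_T^4}\sum_{ijk}\int_0^1\!dz\,z^2D_k(z)\int_0^1\!dv\,vw\,
F_i^A\Bigl(\frac{\zeta_+}{w}\Bigr)F_j^B\Bigl(\frac{\zeta_-}{v}\Bigr)H^k_{ij},
\label{fact}
\end{equation}
where $H^k_{ij}=(\hat s^2/\pi)\sum_l d\hat\sigma/d\hat t$. The distributions $F_i=xf_i\ge0$, the fragmentation functions $D_k\ge0$ and $\alpha_s$ are taken at the scale $p_T$. We have $F_i=0$ for $x\ge1$ and $\int zD_k\,dz\le1$.

The four-quark matrix elements are known \cite{Baur,DHS}, and it is convenient to write them as follows. Two quark currents of given chiralities exchange a squared momentum $r$. Their colour octet coupling is $G_r=\alpha_s$ if both conserve flavour, and zero otherwise. Their colour singlet coupling is
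\begin{equation}
P_r=\alpha_W\Bigl[s_W^2QQ'+\frac{\epsilon\epsilon'}{c_W^2}\chi_Z(r)\Bigr]
\qquad\mbox{or}\qquad P_r=\frac{\alpha_W}{2}\,UU'\chi_W(r)
\end{equation}
for neutral currents and for left-handed charged currents, respectively. Here $\chi(r)=r/[r-m^2+im\Gamma\theta(r)]$. Note that $0<\chi<1$ at $r<0$, and $|\chi|^2\le1+m^2/\Gamma^2$ at all $r$. Colour averaging gives the combinations
\begin{align*}
N_r&=\tfrac29G_r^2+|P_r|^2,\\
J_{rr'}&=-\tfrac4{27}G_rG_{r'}+\tfrac89{\rm Re}\,(G_rP_{r'}+G_{r'}P_r)+\tfrac23{\rm Re}\,P_rP^*_{r'} .
\end{align*}
Let $\sum_=$ run over the chiralities $LL,RR$ and $\sum_{\ne}$ over $LR,RL$. If $i$ and $k$ are quarks, then for each $l$
\begin{align}
qq:\quad H&=\sum_=\Bigl[\frac{N_t}{v^2}+\frac{N_u}{w^2}+\frac{J_{tu}}{vw}\Bigr]
+\sum_{\ne}\Bigl[\frac{w^2N_t}{v^2}+\frac{v^2N_u}{w^2}\Bigr],\label{qq}\\
q\bar q:\quad H&=\sum_=w^2\Bigl[\frac{N_t}{v^2}+N_s-\frac{J_{ts}}{v}\Bigr]
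+\sum_{\ne}\Bigl[\frac{N_t}{v^2}+v^2N_s\Bigr].\label{qqb}
\end{align}
If the antiquark is detected in (\ref{qqb}), $v$ and $w$ are interchanged. The other cases follow from $H^{\bar k}_{\bar\imath\bar\jmath}=H^k_{ij}$. Of the processes with gluons we need only \cite{Owens}
\begin{equation}
H^g_{gq}=\alpha_s^2(1+w^2)\Bigl(\frac1{v^2}+\frac4{9w}\Bigr),\qquad
H^g_{q\bar q}=\alpha_s^2(v^2+w^2)\Bigl(\frac{32}{27vw}-\frac83\Bigr),
\label{gl}
\end{equation}
and $H^q_{gq}(v)=H^g_{gq}(w)$.

Denote the valence distributions by $V_q=F_q-F_{\bar q}$. Put $V=\sum_q\tau_qV_q$, where $\tau_u=\tau_c=1$, $\tau_d=\tau_s=-1$, $\tau_b=0$. The quark number sum rules give
\begin{equation}
\int_0^1\frac{dx}{x}V^B(x)=2I_B ,\label{num}
\end{equation}
where $I_B$ is the isospin projection: $1/2$ for $p,\bar n$ and $-1/2$ for $n,\bar p$. Suppose that the $F_i$ are continuous and piecewise smooth at $x>0$, and that for some $\lambda>0$ and $0<\delta<1$
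\begin{equation}
F_i(x)+|xF_i'(x)|\le Cx^{-\lambda},\qquad |V_q(x)|\le Cx^{\delta}.\label{hyp}
\end{equation}
Typical values are $\lambda\approx0.3$--$0.4$ and, by Regge theory, $\delta\approx1/2$. Logarithmic factors can be absorbed in a small change of the exponents. The main result is the following.

{\it Under the conditions (\ref{hyp}), for any hadron $h$ and any fragmentation functions, the Born cross sections satisfy}
\begin{equation}
\sigma^h_{AB}-\sigma^h_{A\bar B}=\frac{\alpha_W^2I_B}{2}\int_0^1
\frac{dz\,z^2\,M_A(\xi_+/z,z)}{(p_T^2+z^2m_W^2)^2}+R,\qquad
|R|\le\frac{C'}{p_T^4}\,\xi_+^{-\lambda}\xi_-^{\delta},
\label{main}
\end{equation}
{\it where $C'$ depends only on $C,\lambda,\delta$, the couplings and the ratios $m/\Gamma$, and}
\begin{equation}
M_A(x,z)=\sum_{ik}\omega_{ik}F^A_i(x)D_k(z).
\end{equation}
Here $\omega_{ik}=\pm|U_{ik}|^2$ if the quark or antiquark $i$ turns into $k$ by absorbing $W^\pm$, and $\omega_{ik}=0$ otherwise. At zero Cabibbo angle
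\[
M_A=F_dD_u+F_{\bar u}D_{\bar d}-F_uD_d-F_{\bar d}D_{\bar u}+(u\to c,\ d\to s).
\]
The whole strong contribution, the $W$ and $Z$ resonances and all interference terms are contained in $R$.

Let us prove (\ref{main}). Since $F_j^{\bar B}=F^B_{\bar\jmath}$, the left-hand side is given by (\ref{fact}) with $\sum_jF^B_jH^k_{ij}$ replaced by $\sum_qV_q^B(H^k_{iq}-H^k_{i\bar q})$. The term with $i=k=g$ cancels in this difference. All $\chi$ are bounded, so every other term in (\ref{qq})--(\ref{gl}) is $O(1/vw^2)$ uniformly in $k_T$, except the terms with $N_t/v^2$. These are of two kinds.

If $k=i$, the exchange is neutral. The replacement $q\to\bar q$ leaves $N_t$ unchanged and interchanges the weights $1$ and $w^2$ of the two chirality sums. The difference is proportional to $(1-w^2)/v^2\le2/v$, so it is also $O(1/vw^2)$.

If $k\ne i$, a $W$ of definite charge is exchanged, and only one of $q,\bar q$ can emit it. A $W^+$ is emitted by $q$ if $\tau_q=1$ and by $\bar q$ if $\tau_q=-1$, and the opposite holds for $W^-$. The sum over $l$ removes the mixing factor at this vertex, by unitarity of $U$. The weight is $1$ or $w^2=1+O(v)$. Therefore
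\begin{equation}
H^k_{iq}-H^k_{i\bar q}=\frac{\alpha_W^2}{4}\,\tau_q\omega_{ik}\frac{\chi^2}{v^2}+O\Bigl(\frac1{vw^2}\Bigr),
\qquad \chi=\chi_W(\hat t)=\frac{k_T^2}{k_T^2+wm_W^2}.
\label{diff}
\end{equation}
By (\ref{hyp}), the last term contributes to the $v$ integral at most a constant times
\[
\zeta_+^{-\lambda}\zeta_-^\delta\int_0^1dv\,v^{-\delta}w^{\lambda-1},
\]
and this integral converges. The first term contributes
\begin{equation}
\frac{\alpha_W^2}{4}\sum_i\omega_{ik}\int_0^1\frac{dv}{v}\,\varphi_i(w)V^B(\zeta_-/v),
\qquad \varphi_i(w)=w\chi^2F_i^A(\zeta_+/w).\label{lead}
\end{equation}
Since $|w\,d\chi/dw|\le\chi\le1$, we have $|\varphi_i'|\le3C\zeta_+^{-\lambda}$, and hence $|\varphi_i(w)-\varphi_i(1)|\le3Cv\zeta_+^{-\lambda}$. So $\varphi_i(w)$ can be replaced by $\varphi_i(1)$ in (\ref{lead}), with an error at most a constant times $\zeta_+^{-\lambda}\zeta_-^\delta\int_0^1v^{-\delta}dv$. The remaining integral is fixed by (\ref{num}):
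\[
\int_0^1\frac{dv}{v}V^B(\zeta_-/v)=2I_B-\int_0^{\zeta_-}\frac{dx}{x}V^B(x)=2I_B+O(\zeta_-^\delta).
\]
The term $2I_B$ gives the integral in (\ref{main}), because $\chi=p_T^2/(p_T^2+z^2m_W^2)$ at $w=1$. Each of the three errors is $O(z^{\lambda-\delta}\xi_+^{-\lambda}\xi_-^\delta)$ for all $0<z\le1$. Since $2+\lambda-\delta>1$, we have $\int z^{2+\lambda-\delta}D_k\,dz\le\int zD_k\,dz\le1$. This completes the proof.

Let us turn to gluon corrections. In \cite{Ioffe} they were described by raising the Breit--Wigner factor to the power $1-\beta$, with $\beta\approx0.6$--$0.8$. Such a soft emission formula applies only near the pole. Far above it the formula multiplies the cross section by $\hat s^{2\beta}$ and produces a spurious growth. Any change of the resonance shape which keeps $\chi(\hat s)$ bounded affects only the constant $C'$.

For the leading term of (\ref{main}), consider the exchange of one $W$ with arbitrary strong interaction inside each of the two vertices, $h$ being produced at the vertex of $A$. A single gluon connecting the vertices drops out of the squared amplitude by colour, as in \cite{HVW}. Write the $W$ momentum as $q=(\nu_AP_B-\nu_BP_A)/s+q_T$, so that $Q^2={\bf q}_T^2+\nu_A\nu_B/s$. The cross section is proportional to
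\[
\sum_{W^\pm}\int\frac{d^2q_T\,d\nu_A\,d\nu_B}{s^2(Q^2+m_W^2)^2}\,W_B^{\mu\nu}\,T_{\mu\nu}(P_A,q,p),
\]
where $W_B$ is the charged current tensor of $B$ and $T$ describes $W^*A\to hX$. Let $s\to\infty$ at fixed $P_A$, $p$ and $n=P_B/s$. Then $q$, and with it $T$, ceases to depend on $\nu_B$. Only the structure function ${\cal F}_2$ has two factors $P_B$, so $W_B^{\mu\nu}/s^2\to2{\cal F}_2\,n^\mu n^\nu/\nu_B$. The $\nu_B$ integral becomes an integral over $x=Q^2/\nu_B$ at fixed $Q^2$. For $W^+$ emission the difference between $B$ and $\bar B$ is the Adler integral \cite{Adler}
\[
\int_0^1\frac{dx}{x}\bigl[{\cal F}_2^{\bar\nu B}(x,Q^2)-{\cal F}_2^{\nu B}(x,Q^2)\bigr]=4I_B ,
\]
which has no QCD corrections. For $W^-$ the sign is opposite. A neutrino in place of $B$ emits only $W^+$, with ${\cal F}_2=4\delta(1-x)$, and an antineutrino only $W^-$. So for this class of diagrams
\begin{equation}
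\lim_{s\to\infty}\bigl(\sigma^h_{AB}-\sigma^h_{A\bar B}\bigr)=
I_B\lim_{s\to\infty}\bigl(\sigma^h_{A\nu}-\sigma^h_{A\bar\nu}\bigr)_{\rm charged\ current},
\label{nu}
\end{equation}
provided the limit of the difference may be taken under the integral sign. In the Born approximation (\ref{nu}) is the limit proved above. Beyond it the interchange is an assumption.

Nor is the estimate of $R$ proved in higher orders. In particular, the QCD odderon \cite{Odd} may add a slowly varying term. It is a flavour singlet, so for exact isospin it cancels in the beam combination $(p-\bar p)-(n-\bar n)$, where the weak term doubles. Electroweak corrections of relative order $\alpha_W\ln s$ \cite{BLP} are also not considered.

Let us now find the energy dependence of the Born cross sections. At fixed $p_T$ and fixed $\xi_+$, which becomes Feynman $x$, we have $\xi_-=p_T^2/s\xi_+$. The weak term in (\ref{main}) is independent of energy, while $R=O(s^{-\delta})$. Whenever the weak term is nonzero, its ratio to the strong one grows at least as $s^\delta$. This applies to the charge-summed spectra considered in \cite{Ioffe}. For example, for $\pi^++\pi^-$ at zero Cabibbo angle and $V_s=V_c=0$ one has $M_p=-(V_u-V_d)D_u$. The law $1/p_T^4$ is violated by the factor $(1+z^2m_W^2/p_T^2)^{-2}$, with no resonance peak.

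The effect is also present with a single pair of beams. From (\ref{fact}), $\sigma^{\bar h}_{AB}=\sigma^h_{\bar A\bar B}$, and so
\[
2(\sigma^h_{AB}-\sigma^{\bar h}_{AB})=(\sigma^h_{AB}-\sigma^h_{A\bar B})+(\sigma^h_{\bar AB}-\sigma^h_{\bar A\bar B})
+(\sigma^h_{AB}-\sigma^h_{\bar AB})+(\sigma^h_{A\bar B}-\sigma^h_{\bar A\bar B}).
\]
Eq.~(\ref{main}) applies to each bracket, with the beams interchanged in the last two. With $e_q=(F_q+F_{\bar q})/2$ we have
\[
\tfrac12(M_A+M_{\bar A})=\sum_{qq'}\omega_{qq'}\,e_q\,(D_{q'}-D_{\bar q'}).
\]
Take $h=\pi^+$, excluding pions from weak decays of hadrons. By isospin and charge conjugation, $D_u-D_{\bar u}=D_{\bar d}-D_d\equiv\Delta(z)$, and the other differences vanish. Hence
\begin{equation}
\sigma^{\pi^+}_{pp}-\sigma^{\pi^-}_{pp}=\frac{\alpha_W^2}{4}\int_0^1\!dz\,z^2\Delta(z)
\frac{S(\xi_+/z)+S(\xi_-/z)}{(p_T^2+z^2m_W^2)^2}
+O\Bigl(\frac{\xi_+^{-\lambda}\xi_-^\delta+\xi_+^\delta\xi_-^{-\lambda}}{p_T^4}\Bigr),
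\label{pion}
\end{equation}
where $S=(e_u+e_d)\cos^2\theta_C+(e_s+e_c)\sin^2\theta_C$. Let $\Delta\ge0$ be not identically zero, and let $S\sim x^{-\lambda}$ at small $x$. At fixed $p_T$ and $y$ the weak term then grows as $s^{\lambda/2}$, and everything else is $O(s^{(\lambda-\delta)/2})$. The weak term dominates by a factor at least of order $s^{\delta/2}$. If $\lambda<\delta$, the strong part of the difference tends to zero while the full difference increases.

The full spectrum behaves differently. Let $\sigma_4$ be the purely strong cross section (\ref{fact}) of the four-quark subprocesses alone, with all quark and antiquark fragmentation functions replaced by their maximum at each $z$. Put $\rho=\alpha_W/\alpha_s$.

{\it At $p_T\ge m_Z$, for any energy and rapidity and any nonnegative $F_i$ and $D_k$, the Born cross section satisfies}
\begin{equation}
\bigl|\sigma^h_{AB}-\sigma^h_{AB}|_{\alpha_W=0}\bigr|\le(0.9\rho+1.2\rho^2)\,\sigma_4 .\label{bound}
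\end{equation}

It is enough to compare the integrands for each initial pair, summing absolute values over $k$ and $l$. Put $\kappa=vw\le1/4$ and $X=v^{-2}+w^{-2}=(1-2\kappa)/\kappa^2$. Then
\[
\frac1{vw}\le\frac X2,\qquad v^2+w^2\le\frac X{16},\qquad
\frac{w^2}{v}+\frac{v^2}{w}\le\frac X4,\qquad \frac{w^2}{v^2}+\frac{v^2}{w^2}\ge\frac X4 .
\]
The third inequality is $12\kappa^2-6\kappa+1\ge0$. The fourth follows from $v^4+w^4\ge(v^2+w^2)^2/2\ge(v^2+w^2)/4$.

The strong terms in (\ref{qq}), (\ref{qqb}) are thus at least $\frac49\cdot\frac54\alpha_s^2X=\frac59\alpha_s^2X$. The exception is a pair of identical quarks, where the negative interference lowers $\frac59$ to $\frac59-\frac4{27}=\frac{11}{27}$.

For neutral currents the Schwarz inequality gives $|P_r|\le\alpha_Wnn'\max(1,|\chi_Z|)$, where $n^2=s_W^2Q^2+\epsilon^2/c_W^2$. For every flavour $n_L^2+n_R^2\le\frac14+\frac{17}{36}s_W^2/c_W^2<\frac25$. So at $r<0$ we have $\sum_=|P_r|\le\frac25\alpha_W$, and the sum of $|P_r|^2$ over all chiralities is at most $\frac4{25}\alpha_W^2$. In the annihilation channel $\hat s\ge4m_Z^2$, and each $P_s$ gains at most the factor $4/3$.

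A given pair annihilates either through $\gamma,Z$ into five flavours or through $W$ into two doublets. The $|P|^2$ terms are therefore at most
\[
\Bigl[\frac14+\frac4{25}+\frac{16}{9}\cdot\frac1{16}\max\Bigl(5\cdot\frac4{25},\,2\cdot\frac14\Bigr)\Bigr]\alpha_W^2X<\frac12\alpha_W^2X .
\]
Since $\frac23|ab|\le\frac13(|a|^2+|b|^2)$, the terms $P_rP^*_{r'}$ add at most one third of this, giving $\frac23\alpha_W^2X$ in all. For identical quarks there is neither $W$ exchange nor annihilation, and the total is at most $\frac{16}{75}\alpha_W^2X$.

The $GP$ terms, in units of $\alpha_s\alpha_WX$, are at most $\frac89\cdot2\cdot\frac12\cdot\frac12=\frac49$ for different quarks and $\frac89\cdot2\cdot\frac25\cdot\frac12=\frac{16}{45}$ for identical quarks. For a quark and its own antiquark they are at most $\frac89(\frac43\cdot\frac25+\frac25+\frac12)\frac14<\frac49$. For a quark and another antiquark they are at most $\frac89\cdot\frac43\cdot\frac12\cdot\frac14<\frac49$.

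Dividing by the strong terms we get $\frac{48}{55}\rho+\frac{144}{275}\rho^2$ for identical quarks and $\frac45\rho+\frac65\rho^2$ for all other pairs. This proves (\ref{bound}). The coefficient $0.9$ is close to the best possible: for $ud$ scattering at $v=1/2$ and $k_T\gg m_W$ the linear term equals $\frac45\cos^2\theta_C\,\rho\approx0.76\rho$. At $p_T<m_Z$ the same proof, with $4/3$ replaced by $\max|\chi|$, gives a larger constant which is still independent of energy.

Finally, consider jets, for which $D_k=\delta(1-z)$. Here $\sigma_4$ is a part of the strong cross section. At $\alpha_s=0.11$, Eq.~(\ref{bound}) limits the weak correction to 40\% of this part, whatever the parton distributions are. In the difference of $p\bar p$ and $pp$ spectra $M_p=-V$, and the leading term of (\ref{main}) is
\begin{equation}
(\sigma_{p\bar p}-\sigma_{pp})_W=\frac{\alpha_W^2}{4}\,\frac{V(\xi_+)}{(p_T^2+m_W^2)^2}.\label{jw}
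\end{equation}
The strong part comes only from pairs of the same flavour:
\begin{equation}
(\sigma_{p\bar p}-\sigma_{pp})_{\rm strong}=\frac{\alpha_s^2}{p_T^4}\sum_q\int_0^1dv\,K\,V_q(\xi_+/w)V_q(\xi_-/v).\label{js}
\end{equation}
By (\ref{qq})--(\ref{gl}),
\[
K=\frac8{27}(2-3\kappa)+(1-2\kappa)\Bigl(\frac{40}9\kappa+\frac{32}{27}-\frac83\kappa\Bigr)
=\frac{16}9-\frac{40}{27}\kappa-\frac{32}9\kappa^2 ,
\]
so that $\frac{32}{27}\le K\le\frac{16}9$. For nonnegative $V_q\sim x^\delta$ the expression (\ref{js}) falls exactly as $s^{-\delta}$. Thus the power of $\xi_-$ in (\ref{main}) cannot be improved.

To illustrate the energy scale, take the model $V_u=2V_d=\frac{35}{16}x^{1/2}(1-x)^3$, with the other $V_q$ equal to zero. Put $\xi_+=1/2$, so that $\xi_-=2p_T^2/s$. Bounding $K$ by $16/9$ and $(1-\xi_-/v)^3$ by 1, we find that (\ref{js}) is at most
\[
\frac{\alpha_s^2}{p_T^4}\,V(\tfrac12)\cdot5\cdot\frac{35}{32}\cdot\frac{16}{9}\,\xi_-^{1/2}
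\int_0^{1/2}\frac{dv\,(1-2v)^3}{v^{1/2}w^{7/2}} .
\]
The substitution $v/w=t^2$ turns the integral into $2\int_0^1dt\,(1-t^2)^3/(1+t^2)=4\pi-176/15$. Therefore
\begin{equation}
\frac{(\sigma_{p\bar p}-\sigma_{pp})_W}{(\sigma_{p\bar p}-\sigma_{pp})_{\rm strong}}\ \ge\
\frac{\rho^2}{46}\,\frac{p_T^3\sqrt s}{(p_T^2+m_W^2)^2}.
\end{equation}
At $p_T=\sqrt3\,m_W\approx140$ GeV and $\rho=0.3$ the right-hand side exceeds $\sqrt s/(130\ {\rm TeV})$. In this model the $W$ exchange term is above 10\% of the strong one at 14 TeV and is the larger of the two at 130 TeV. For the pion difference (\ref{pion}) the crossing should be expected at much higher energy, since there the strong term is enhanced by the gluon density. Both differences are very small fractions of the spectra themselves, and no claim is made that they can be measured at present colliders.

\end{document}
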